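# On the sharp interface limit of the Allen–Cahn equation with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Allen–Cahn equation with a nonlinear dynamic boundary condition, in the scaling where wall friction survives as the interface width tends to zero. Under a balance condition between the bulk and wall nonlinearities, we prove convergence to mean curvature flow with a speed-dependent contact angle. The convergence holds through singularities, in every smooth bounded domain and every dimension, with no hypothesis on the limit. The contact angle law is determined by a nonvariational problem in a half-plane, and in general it is *not* the usual linear law. We also prove a comparison principle for the limit flow, and we show that the constant in the balance condition cannot be increased.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\mathbf n$. We are concerned with the equation
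$$\partial_tu-\Delta u+\varepsilon^{-2}f(u)=0\quad\text{in }\Omega\times(0,\infty),\tag{1.1}$$
where $f=F'$ and $F$ has two wells of equal depth at $\pm1$. As $\varepsilon\to0$, the interface between the phases moves by mean curvature, even after singularities appear [5, 11]. Under the Neumann condition it meets $\Gamma$ orthogonally [3, 21]. A wall energy $G$ replaces the right angle by Young's angle [24, 25],
$$\cos\theta_Y=\frac{G(-1)-G(1)}{\sigma_0},\qquad \sigma_0=\int_{-1}^1\sqrt{2F}\,ds .$$
For this static condition, convergence has been proved in the plane while the flow is smooth [1, 19]. There are also global results under hypotheses on the limiting energy or discrepancy [18, 23].

Models of moving contact lines [26] use instead the *dynamic* boundary condition
$$\alpha\,\partial_tu+\partial_{\mathbf n}u+\varepsilon^{-1}g(u)=0\quad\text{on }\Gamma\times(0,\infty),\tag{1.2}$$
where $g=G'$ and $\alpha>0$. Let $\theta$ be the contact angle, measured in the phase $+1$, and let $V_\Gamma$ be the speed at which this phase advances along $\Gamma$. Inserting a planar transition layer into (1.2) and averaging across it suggests the linear law
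$$\alpha V_\Gamma\sin\theta=\cos\theta_Y-\cos\theta .\tag{1.3}$$

The closest rigorous result is due to Giga, Onoue and Takasao [16]. For $g=0$ they obtain a varifold limit, assuming that the discrepancy measure vanishes up to the boundary. For the level set equation, Giga and Hamamuki [15] prove comparison under a dynamic condition in a half-space; for a prescribed angle in a bounded domain, see [2, 20]. To our knowledge, unconditional convergence for (1.1)–(1.2) has remained open, and the limit law has not been identified for general $G$.

Our aim is to settle both questions. We assume a balance condition analogous to the one used for dynamic boundary conditions by Gal [13], who builds on Rodríguez-Bernal and Tajdine [27]. There, a boundary nonlinearity of either sign is harmless if, once converted into a bulk term, it is absorbed by diffusion and the interior nonlinearity. Such a balance then yields pointwise estimates as well. In our scaling, the conversion along a normal line reads
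$$\int|g(u)||u'|\le\kappa\int\Big(\frac\varepsilon2|u'|^2+\frac{F(u)}\varepsilon\Big),$$
and it holds as soon as
$$|g|\le\kappa\sqrt{2F}\quad\text{on }[-1,1],\qquad\kappa<1 .\tag{1.4}$$
This inequality also appears in the static theory [23]. Here it excludes boundary layers, stabilizes the pure phases at the wall, and keeps the limit boundary condition oblique at all speeds.

Under (1.4) we construct a continuous nondecreasing function $\Theta:\mathbb R\to(0,\pi)$ with $\Theta(0)=\theta_Y$. We then prove global convergence to the level set mean curvature flow with
$$\theta=\Theta(\alpha V_\Gamma)\quad\text{on }\Gamma .\tag{1.5}$$
To illustrate the results, take $F(s)=\frac12(1-s^2)^2$.

**Case (i).** If $g=-\cos\theta_Y\,(1-s^2)$, then (1.5) is exactly (1.3). This includes the boundary condition of [16].

**Case (ii).** The wall energy $G(s)=-\frac23\cos\theta_Y\sin\frac{\pi s}2$ of [26] satisfies (1.4) when $|\cos\theta_Y|<3/\pi$. We find that
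$$|c|\sin\Theta(c)\to1\pm\tfrac{\pi^2}{12}\cos\theta_Y\quad\text{as }c\to\pm\infty,$$
whereas (1.3) predicts $1\pm\cos\theta_Y$. So (1.3) is false for this energy unless $\theta_Y=\pi/2$.

**Case (iii).** If $|g|>\sqrt{2F}$ at some point of $(-1,1)$, a film can stay trapped on the wall, and convergence up to $\Gamma$ fails.

Section 2 constructs $\Theta$. Section 3 proves comparison for the limit problem, without any Lipschitz bound on the law. Section 4 contains the convergence theorem and the counterexample. Two auxiliary lemmas are proved in the Appendix.

## 2. The contact angle law

We assume that $F,G\in C^\infty(\mathbb R)$ satisfy the following conditions.

**(H1)** $F(\pm1)=f(\pm1)=0$ and $f'(\pm1)=\lambda^2$ with $\lambda>0$. The function $f$ has exactly one zero in $(-1,1)$, and $f'<0$ there.

**(H2)** The balance (1.4) holds for some $\kappa\in(0,1)$.

Let $q$ solve $q'=\sqrt{2F(q)}$, $q(0)=0$. Then $q''=f(q)$ and $|q''|\le Cq'$. Both $q'(z)$ and $1-|q(z)|$ are comparable to $e^{-\lambda|z|}$.

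By (H2), $g(\pm1)=0$ and $|g'(\pm1)|\le\kappa\lambda$. Fix numbers $\kappa\lambda<k_1<k<k_2<\lambda$. Choose $\delta_0\in(0,\frac12)$ such that $f'\ge k_2^2$ and $|g'|\le k_1$ within distance $2\delta_0$ of $\pm1$. Then, for $0\le p\le\delta_0$,
$$f(q-p)-f(q)\le-k_2^2p+Cpq',\qquad g(q-p)-g(q)\le k_1p+Cpq'.\tag{2.1}$$
We also set $M=2k_1/(k-k_1)$ and $\Pi(s)=1+Me^{-ks}$, so that
$$\Pi''\le k^2\Pi,\qquad-\Pi'(0)-k_1\Pi(0)=k_1>0 .\tag{2.2}$$

For $c\in\mathbb R$, consider in $H=\{\eta\in\mathbb R^2:\eta_2>0\}$ the problem
$$-\Delta v+f(v)=0\ \text{ in }H,\qquad c\,\partial_1v-\partial_2v+g(v)=0\ \text{ on }\partial H.\tag{2.3}$$

**Definition 2.1.** A *profile* is a smooth solution $v:\overline H\to[-1,1]$ of (2.3) with $v(0)=0$ and $\partial_1v>0$ in $H$.

Supersolutions of (2.3) will be lower semicontinuous and understood in the viscosity sense. Thus a test function at a point of $\partial H$ must satisfy at least one of the two inequalities. By (H2), the planar layer
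$$q_\theta(\eta)=q(\eta_1\sin\theta-\eta_2\cos\theta)$$
is a subsolution if $c\sin\theta+\cos\theta\le-\kappa$, and a supersolution if $c\sin\theta+\cos\theta\ge\kappa$.

**Theorem 2.2.** *For every $c$ there exists a profile. There is an angle $\Theta(c)\in(0,\pi)$ such that, with $b(c)=\cot\Theta(c)$, every profile satisfies*
$$v\to\pm1\ \text{ uniformly as }\eta_1-b'\eta_2\to\pm\infty,\quad\text{whenever }\pm(b'-b(c))>0.\tag{2.4}$$
*The function $\Theta$ is continuous and nondecreasing, and*
$$|c\sin\Theta+\cos\Theta|\le\kappa,\qquad\sigma_0(\cos\theta_Y-\cos\Theta)=c\int_{\partial H}(\partial_1v)^2d\eta_1 .\tag{2.5}$$

**Proof.** Call a solution *stable* if $\int|\nabla\zeta|^2+f'(v)\zeta^2\ge0$ for all $\zeta$ compactly supported in the interior. Solutions with $\partial_1v>0$ are stable, and stability passes to local limits. All derivatives below are bounded by the Schauder estimates.

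**Step 1** (No boundary layers). Let $v$ be a stable solution of (2.3) with $|v|\le1$, $\partial_1v\ge0$ and $v(0)=0$. Its limits $w(\eta_2)$ as $\eta_1\to\pm\infty$ are stable, and they solve $w''=f(w)$, $w'(0)=g(w(0))$.

If $|w(0)|<1$, then (H2) gives $w'(0)^2<2F(w(0))$. Hence $w$ is either the middle zero of $f$ or a nonconstant periodic solution, and neither is stable. So the two limits are the constants $\pm1$. By the strong maximum principle, $v$ is a profile.

**Step 2** (Existence). For small $\theta>0$, the functions $q_{\pi-\theta}(\eta_1,\eta_2-R)\le q_\theta(\eta_1,\eta_2-R)$ are a subsolution and a supersolution in $\mathbb R\times(0,R)$. They agree on $\eta_2=R$. Monotone iteration gives a solution between them and preserves monotonicity in $\eta_1$. This solution has $\partial_1v>0$, so it is stable. Translate it horizontally so that it vanishes at the origin, let $R\to\infty$, and apply Step 1.

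**Step 3** (The asymptotic direction). Let $v$ be any profile. We use the Hamiltonian identity (cf. [17])
$$\partial_2(\partial_1v\,\partial_2v)=\partial_1\big(F(v)+\tfrac12(\partial_2v)^2-\tfrac12(\partial_1v)^2\big).$$
Together with Step 1, it shows that $I=\int_{\mathbb R}\partial_1v\,\partial_2v\,d\eta_1$ does not depend on $\eta_2$. The integral converges because $\partial_1v\,d\eta_1$ is a positive measure of mass $2$.

Bounded stable solutions in $\mathbb R^2$ depend on one variable only [9, 14]. Those with values in $[-1,1]$ are therefore $\pm1$ and the translates of $q(e\cdot\eta)$, $|e|=1$. By compactness and Step 1, each set $\{|v|\le1-\delta\}$ lies within bounded distance of the zero curve $\eta_1=X(\eta_2)$.

Now translate $v$ along this curve to infinity, and let $q(e\cdot\eta)$ be a limit. If $e_1>0$, no mass of $\partial_1v\,d\eta_1$ is lost, so $I=\sigma_0e_2$. Counting $(0,\pm1)$, at most three vectors $e$ can occur. They form the limit set of the unit normal along the curve, which is connected. Hence there is just one, say $e=(\sin\Theta,-\cos\Theta)$ with $\Theta\in[0,\pi]$. It follows that $X'\to\cot\Theta\in[-\infty,\infty]$, which gives (2.4).

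**Step 4** (Properties of $\Theta$). Suppose that $c\sin\Theta+\cos\Theta<-\kappa$. Then $q_\theta$ is a subsolution for some $\theta\in(0,\Theta)$, and Lemma 5.1 gives $v\equiv1$, which is false. The case $c\sin\Theta+\cos\Theta>\kappa$ is excluded in the same way, with $q_\theta$ as the supersolution. Thus $\Theta\in(0,\pi)$ and $I=-\sigma_0\cos\Theta$. Evaluating $I$ on $\partial H$ completes the proof of (2.5).

If $c_1\le c_2$, a profile for $c_1$ is a supersolution for $c_2$. By Lemma 5.1, its angle cannot exceed that of a profile for $c_2$. So $\Theta$ depends only on $c$, and is nondecreasing.

Finally, if $c_j\to c$, a subsequence of the corresponding profiles converges to a profile for $c$, by Step 1. The integrals $I$ converge as in Step 3. Hence $\Theta$ is continuous. ∎

Replacing $u$ by $-u$ replaces $b(c)$ by $b^*(c)=-b(-c)$, as one sees from the function $-v(-\eta_1,\eta_2)$. If $g=-\cos\theta_Y\sqrt{2F}$, then $q_\theta$ is a profile when $c\sin\theta+\cos\theta=\cos\theta_Y$. This gives Case (i). Case (ii), where $\lambda=2$, follows from the next result.

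**Theorem 2.3.** *As $c\to\pm\infty$, we have $|c|\sin\Theta(c)\to1-g'(\mp1)/\lambda$.*

**Proof.** By symmetry, it suffices to let $c\to+\infty$. Then $\Theta\to\pi$ by (2.5). Put $\beta=-g(q)/q'$, so that $|\beta|\le\kappa$ and $\beta(-\infty)=-g'(-1)/\lambda$.

Fix $0<m<1+\beta(-\infty)$. For $s\le0$ let
$$\zeta(s)=-Z+ms+\gamma^{-2}e^{\gamma s},$$
where $\gamma\ge\lambda m$ and $Z$ are large. Extend $\zeta$ to a smooth increasing function, affine for large $s$, with $\sup(\zeta'-1-\beta(\zeta))<0$.

Let $\chi_1>0$ be smooth, equal to $e^{\gamma s}$ for $s\le0$ and constant for $s\ge1$. Let $\chi_2\ge0$ be smooth, equal to $0$ for $s\le-1$ and to $1$ for $s\ge0$. The function
$$\psi(z)=q'(z)\int_0^zq'(a)^{-2}\int_a^\infty q'(\tau)^2\,d\tau\,da$$
solves $-\psi''+f'(q)\psi=q'$, and decays with its derivatives as $z\to+\infty$. With $s=\eta_1/c$, define
$$z=\zeta(s)+\sqrt{1-m^2/c^2}\,\eta_2,\qquad w=q(z)-c^{-2}\big[\delta\chi_1(s)\Pi(\eta_2)+M_1\chi_2(s)\psi(z)\big].$$
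A direct computation gives
$$c^2(-\Delta w+f(w))=-q'\zeta''-q''(\zeta'^2-m^2)+\delta\chi_1(\Pi''-f'(q)\Pi)-M_1\chi_2q'+O(c^{-2}\chi_1).$$
Here $\Pi''-f'(q)\Pi\le-(\lambda^2-k^2)+Cq'$. For $s\le0$, the terms containing $q'$ or $q''$ add up to at most $-q'\chi_1(1-C/\gamma-C\delta)$. This is negative for large $\gamma$ and small $\delta$. For $s\ge0$, their sum is negative once $M_1$ is large. The remaining term $-(\lambda^2-k^2)\delta\chi_1$ absorbs the error for large $c$.

On $\partial H$, the boundary operator applied to $q(z)$ equals $q'(\zeta)(\zeta'-1-\beta(\zeta)+O(c^{-2}))$. On any half-line $s\le s_1$, the bracket in $w$ adds only $O(c^{-2}q'(\zeta))$. For $s\ge s_1$ with $s_1$ large, it adds a negative quantity, by (2.1), (2.2) and the decay of $\psi$. Hence $w\le1$ is a subsolution for large $c$.

We have $w\to-1$ as $\eta_1-b_2\eta_2\to-\infty$, where $b_2=-\sqrt{c^2-m^2}/m$. If $b(c)<b_2$, Lemma 5.1 would place a profile above all horizontal translates of $w$, which is impossible. Thus $c\sin\Theta(c)\ge m$.

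For $m>1+\beta(-\infty)$, reverse the signs of $\gamma^{-2}e^{\gamma s}$ and of the bracket, and require $\inf(\zeta'-1-\beta(\zeta))>0$. The same computation shows that $\min(w,1)$ is a supersolution. Lemma 5.1 then gives $c\sin\Theta(c)\le m$ for large $c$. ∎

## 3. Comparison for the limit problem

We write $X=(x,t)$ and $\mathcal Q=\overline\Omega\times[0,\infty)$. Let $d$ be a smooth function, positive in $\Omega$ and equal to the signed distance near $\Gamma$, with $|\nabla d|\le1$.

In this section, $b$ is any continuous nonincreasing function such that
$$|c+b(c)|\le\kappa\sqrt{1+b(c)^2}.\tag{3.1}$$
By (2.5), $\cot\Theta$ is such a function. If $b$ has these properties, so does $b^*$. For smooth $\varphi$, put
$$\mathcal E[\varphi]=\varphi_t-\Delta\varphi+D^2\varphi\,e\cdot e,\qquad e=\nabla\varphi/|\nabla\varphi|.$$
Where $\nabla\varphi=0$, we take the minimum over unit vectors $e$. By the *wall inequality* we mean
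$$\partial_{\mathbf n}\varphi\le|\nabla_\Gamma\varphi|\,b\big(\alpha\varphi_t/|\nabla_\Gamma\varphi|\big)\tag{3.2}$$
if $\nabla_\Gamma\varphi\ne0$, and
$$\alpha\varphi_t+\partial_{\mathbf n}\varphi\le\kappa|\nabla\varphi|\tag{3.3}$$
if $\nabla_\Gamma\varphi=0$. By (3.1), inequality (3.2) implies (3.3). So the wall inequality is a closed condition.

**Definition 3.1.** A closed set $A\subset\mathcal Q$ is a *$b$-subflow* if the following holds whenever $\varphi|_A$ has a local minimum at a point with $t>0$: either $\mathcal E[\varphi]\le0$ there, or the point lies on $\Gamma$ and the wall inequality holds.

A continuous function $\phi$ on $\mathcal Q$ is a *level set solution* if every set $\{\phi\ge\ell\}$ is a $b$-subflow and every set $\{\phi\le\ell\}$ is a $b^*$-subflow.

Away from $\Gamma$, this says that the characteristic function of $A$ is a viscosity subsolution of the level set equation. We call this the *interior condition*. By the usual stability argument, a decreasing intersection of subflows is a subflow. We shall use two known facts.

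**(F1)** To verify the interior condition, it suffices to consider test points at which $\nabla\varphi\neq0$, or at which $\nabla\varphi=0$ and $D^2\varphi=0$ [4].

**(F2)** Suppose that two closed sets satisfy the interior condition near $(x_0,t_0)$, and are disjoint there for $t<t_0$. Then they do not both contain $(x_0,t_0)$.

Fact (F2) is Ilmanen's localized avoidance principle [8, Appendix C]. It is stated there for flows in $\mathbb R^N$. One reduces to that case by adjoining the exterior of a small ball to both sets.

**Theorem 3.2.** *If a $b$-subflow $A$ and a $b^*$-subflow $B$ are disjoint at $t=0$, then they are disjoint. Consequently, level set solutions with ordered initial data remain ordered.*

The proof thickens both sets with a variable radius, in the spirit of Caffarelli [7]. The thickening body has an edge parallel to the wall. This is what allows us to use only the monotonicity of $b$.

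**Proof.** Suppose that the sets first meet at a time $t_0>0$. By (F2), they meet at that time only on $\Gamma$.

At any point $(x',t')$ of a subflow with $t'>0$, the function $t-t'+|x-x'|^4$ violates both inequalities of Definition 3.1. Hence
$$\text{the subflow has points arbitrarily near }(x',t')\text{ with }|x-x'|^4<t'-t.\tag{3.4}$$

**Step 1** (Thickening). Near $\Gamma$ we use normal coordinates $x=(y,d)$, $y\in\Gamma$. Fix $\Lambda>10$ with $(1-\kappa)(\Lambda-1)>2\alpha+6$, and define the convex body
$$K=\{\xi=(E,\sigma,a)\in\mathbb R^{N-1}\times\mathbb R\times\mathbb R:\ |E|^4+\sigma^2+\Lambda a_++\Lambda^2a_-\le1\}.$$
For small $\iota\in(0,\frac14)$, put $t_1=t_0-\iota$ and $\rho(t)=\mu(t_1-t)^\iota e^{-Lt}$, so that $\rho'\le-L\rho$. The constant $L$ is chosen in Step 2. Set
$$\Psi(X,\xi)=\big(\exp_y((1+d)\rho E),\ d+\rho a,\ t+\rho\sigma\big),$$
where $E$ is read in a local orthonormal frame of $\Gamma$. We call $\Psi(X,K)$ the body with source $X$. Let $A^\mu$ be the part in $\{d\ge0\}$ of the union of the bodies with sources in $A\cap\{d\le d_0,\ t\le t_1\}$, where $d_0>0$ is small. Define $B^\mu$ in the same way.

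These compact sets increase with $\mu$ and are disjoint for $\mu=0$. From now on, $\mu>0$ is the least value for which they meet. Applying (3.4) at a first common point of $A$ and $B$ shows that this value exists for small $\iota$, and that $\mu\to0$ as $\iota\to0$. So we may assume that $\rho$ is small and that $A^\mu\cap B^\mu$ is close to $\Gamma\times\{t_0\}$.

By (3.4) and $\iota<\frac14$, a source at time $t_1$ lies in the body of an earlier source. We may therefore always use sources with $\rho>0$.

**Step 2** (The interior condition is preserved). We show that $A^\mu$ satisfies the interior condition in $\{d>0\}$ near $A^\mu\cap B^\mu$. The same proof applies to $B^\mu$.

Suppose that $\varphi|_{A^\mu}$ has a local minimum at $\Psi(X',\xi)$, where $d>0$, and that $\mathcal E[\varphi]>0$ there. By (F1), we may assume that $\nabla\varphi\ne0$, or that $\nabla\varphi=0$ and $D^2\varphi=0$. In both cases $|D\varphi|:=|\nabla\varphi|+|\varphi_t|>0$.

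Let $n=\nabla_\xi[\varphi(\Psi(X',\xi))]$. Its length is comparable to $\rho|D\varphi|$. Since $K$ is convex, $\xi$ minimizes $\tilde\xi\mapsto n\cdot\tilde\xi$ on $K$. Thus $n\cdot\xi\le-\gamma\rho|D\varphi|$, where $\gamma>0$ depends only on $\Gamma$ and $\Lambda$.

For any smooth $\xi(x)\in K$ with $\xi(x')=\xi$, the function $\tilde\varphi(X)=\varphi(\Psi(X,\xi(x)))$ has a local minimum on $A$ at $X'$. At this point,
$$\tilde\varphi_t=\varphi_t+(\rho'/\rho)\,n\cdot\xi\ge\varphi_t+\gamma L\rho|D\varphi|.\tag{3.5}$$
If $\nabla\varphi=0$ and $D^2\varphi=0$, we take $\xi(x)$ constant and obtain $\mathcal E[\tilde\varphi]>0$.

If $\nabla\varphi\ne0$, we choose $\xi(x)$ so that the map is conformal on the tangent plane of the front. Let $W_0\subset\mathbb R^{N-1}$ be a subspace of dimension $N-2$ orthogonal to $E$. For a linear map $S:\mathbb R^N\to W_0$, put
$$w=S(x-x'),\qquad\xi(x)=\frac{(E+w,\sigma,a)}{1+3|w|^2}.$$
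Since $|E+w|^4\le|E|^4+3|w|^2$ for $|w|\le1$, we have $\xi(x)\in K$ near $x'$. In particular, $n\perp W_0$.

At $x'$, the time component of $x\mapsto\Psi((x,t'),\xi(x))$ has zero derivative. The space component has derivative $P+\rho RS$, where $P=\mathrm{Id}+O(\rho)$, and $R$ is injective with uniform bounds. Neither $P$ nor $R$ depends on $S$. The space $W=RW_0$ lies in $T=(\nabla\varphi)^\perp$, so $T'=(\nabla\tilde\varphi)^\perp$ equals $P^{-1}T$.

Let $m\in T$ be a unit vector orthogonal to $W$. For $v\in T'$ we can write $m\cdot Pv=\vartheta\,m'\cdot v$, with $\vartheta=1+O(\rho)$ and a unit vector $m'=m+O(\rho)$ in $T'$. Choose an isometry $\mathcal O:T'\to T$ with $\mathcal Om'=m$ and $\mathcal O=\mathrm{Id}+O(\rho)$. Then $\vartheta\mathcal O-P$ maps $T'$ into $W$ and has size $O(\rho)$. Hence there is a bounded $S$ with $P+\rho RS=\vartheta\mathcal O$ on $T'$.

With this choice, the second space derivatives of the map are $O(\rho)$ at $x'$. Therefore
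$$\operatorname{tr}_{T'}D^2\tilde\varphi=\vartheta^2\operatorname{tr}_TD^2\varphi+O(\rho|D\varphi|).$$
Together with (3.5), this gives
$$\mathcal E[\tilde\varphi]\ge\vartheta^2\mathcal E[\varphi]+(\gamma L-C)\rho|D\varphi|>0,$$
once $L$ is large in terms of $\Gamma$ and $\Lambda$.

In both cases, then, $X'$ lies on $\Gamma$ and $\tilde\varphi$ satisfies (3.3). The image point has $d>0$, so $a>0$ and $\partial K$ is smooth at $\xi$. After multiplying $\varphi$ by a positive constant, we have $n=-\rho(4|E|^2E,2\sigma,\Lambda)$. For small $\rho$ it follows that
$$\partial_{\mathbf n}\tilde\varphi\ge\Lambda-1,\qquad|\nabla_\Gamma\tilde\varphi|\le6,\qquad\tilde\varphi_t\ge-2.$$
This contradicts (3.3), by the choice of $\Lambda$.

**Step 3** (Contact at the wall). By Step 2 and (F2), an earliest point $Z$ of $A^\mu\cap B^\mu$ has $d=0$. Let $X_A\in A$ and $X_B\in B$ be sources of $Z$. The body with source $X'=(y',d',t')$ is described by
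$$J(X';y,t)+\Lambda(d-d')_++\Lambda^2(d'-d)_+\le0,\tag{3.6}$$
where, with $\rho=\rho(t')$,
$$J=\frac{\operatorname{dist}_\Gamma(y,y')^4}{(1+d')^4\rho^3}+\frac{(t-t')^2}{\rho}-\rho .$$
Since $\mu$ is minimal, (3.6) cannot be strict at one point of $\{d\ge0\}$ for both a source in $A$ and a source in $B$. The gradient of $J$ in $(y,t)$ has length at most $5$ on the body. Its length is at least $1$ where $J=0$ and $d'=0$.

Suppose that $d(X_A)>0$. Move $Z$ in the direction $\partial_d+v$, where $v$ is a vector in the variables $(y,t)$ with $|v|\le2\Lambda$. For $X_A$, the left side of (3.6) decreases at rate at least $\Lambda^2-10\Lambda>0$. For $X_B$, it becomes negative with $v=0$, unless $d(X_B)=0$ and $J(X_B;Z)=0$. In that case it becomes negative when $v$ has length $2\Lambda$ and is opposite to the gradient. Either way we contradict minimality.

Hence $d(X_A)=0$, and likewise $d(X_B)=0$. Moving $Z$ within the wall now shows that $J(X_A;Z)=J(X_B;Z)=0$, and that the two gradients point in opposite directions.

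Let $Z(s)$ be a unit speed curve in $\Gamma\times\mathbb R$ passing through $Z$ in the direction of the gradient of $J(X_A;\cdot)$. Define smooth functions near $X_A$ and $X_B$, vanishing at these points, by
$$J(X;Z(-\varphi_A(X)))=0,\qquad J(Y;Z(\varphi_B(Y)))=0 .$$
For small $s$, the point $Z(s)$ at height $d(X)$ is interior to the body of $X$ if $s<-\varphi_A(X)$. At height $d(Y)$, it is interior to the body of $Y$ if $s>\varphi_B(Y)$. At a small height $d$, it is interior to the body of $X_A$ if $s<-Cd$, and to that of $X_B$ if $s>Cd$. Minimality therefore gives, for $X\in A$ near $X_A$ and $Y\in B$ near $X_B$,
$$\varphi_A(X)\ge-Cd(X),\quad\varphi_B(Y)\ge-Cd(Y),\quad\varphi_A(X)+\varphi_B(Y)\ge0\ \text{ if }d(X)=d(Y).\tag{3.7}$$

The differential of each function at its base point is $D_{X'}J/|\nabla_{(y,t)}J|$. We also have
$$|\nabla_{y'}J|=|\nabla_yJ|,\qquad\partial_{t'}J+\partial_tJ=\rho'\partial_\rho J>0,\qquad\partial_{d'}J<0\ \text{ if }y\ne y'.$$
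Write $\tau_A=\partial_t\varphi_A(X_A)$ and $\tau_B=\partial_t\varphi_B(X_B)$. Then, at the base points,
$$|\nabla_\Gamma\varphi_A|=|\nabla_\Gamma\varphi_B|=:p,\qquad\tau_A+\tau_B>0,\qquad\partial_{\mathbf n}\varphi_A+\partial_{\mathbf n}\varphi_B>0\ \text{ if }p>0.\tag{3.8}$$

**Step 4** (The case $p>0$). By (3.7), for each small height $d>0$ there is $m(d)\in[-C,C]$ such that $\varphi_A+m(d)d\ge0$ on $A$ and $\varphi_B-m(d)d\ge0$ on $B$ at that height. Choose $d_j\downarrow0$ with $m(d_j)\to m$. For $\delta>0$, put
$$\psi_A=\varphi_A+(m+\delta)d-M_2d^2,\qquad\psi_B=\varphi_B+(-m+\delta)d-M_2d^2 .$$
Since $p>0$, both functions have $\mathcal E>0$ at their base points when $M_2$ is large. They are nonnegative on the respective sets at height $d_j$ for large $j$. By Lemma 5.2(i), both wall inequalities hold. Adding them, we get
$$\partial_{\mathbf n}\varphi_A+\partial_{\mathbf n}\varphi_B-2\delta\le p\,\big[b(\alpha\tau_A/p)-b(-\alpha\tau_B/p)\big]\le0 .$$
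For small $\delta$ this contradicts (3.8).

**Step 5** (The case $p=0$). Now $X_A$ and $X_B$ lie over the same point of $\Gamma$. Let $h$ be the value of $\Delta d$ there. The space gradients of $\varphi_A$ and $\varphi_B$ vanish to third order at the base points. So, at these points,
$$\mathcal E[\varphi_A+md]=\tau_A-mh,\qquad\mathcal E[\varphi_B+md]=\tau_B-mh.$$
Let $m_A,m_B\in[-\infty,C]$ be the critical slopes of Lemma 5.2. We shall use only (3.3), so by symmetry we may assume that $\tau_B>0$.

For $m$ near $0$, the function $\varphi_B+md$ violates both $\mathcal E\le0$ and (3.3). Hence $m_B>0$. Lemma 5.2(ii) gives $\tau_B\le m_Bh$, so $h>0$. By (3.8), there is $\delta\in(0,m_B)$ such that
$$\tau_A-mh>0\quad\text{for all }m\le-m_B+\delta.\tag{3.9}$$

By the definition of $m_B$, there are points of $B$ tending to $X_B$, at heights $d_j>0$, where $\varphi_B<-(m_B-\delta)d_j$. By (3.7), we have $\varphi_A-(m_B-\delta)d\ge0$ on $A$ at these heights. Lemma 5.2(i) yields $m_A\le-m_B+\delta$.

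If $m_A$ is finite, Lemma 5.2(ii) contradicts (3.9). If $m_A=-\infty$, then $\varphi_A+|X-X_A|^4+md$ is a test function for every $m$. For very negative $m$ it violates both $\mathcal E\le0$ and (3.3). This proves that $A\cap B=\emptyset$.

The last assertion follows by applying this to the sets $\{\phi\ge\ell'\}$ and $\{\tilde\phi\le\ell\}$ with $\ell<\ell'$. ∎

## 4. The sharp interface limit

Let $\phi_0\in C(\overline\Omega)$. We call initial data $u^0_\varepsilon\in C^\infty(\overline\Omega)$ *prepared* for $\phi_0$ if $|u^0_\varepsilon|\le1$ and
$$u^0_\varepsilon=\pm1+o(\varepsilon)\quad\text{uniformly on compact subsets of }\{x\in\overline\Omega:\pm\phi_0>0\}.$$
No energy bound and no shape of the transition layer are required. Problem (1.1)–(1.2) has a unique solution $u_\varepsilon$, continuous on $\mathcal Q$ and classical for $t>0$ [10]. By comparison, $|u_\varepsilon|\le1$.

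**Theorem 4.1.** *Assume (H1) and (H2). Let $\alpha>0$ and $b=\cot\Theta$. For each $\phi_0\in C(\overline\Omega)$ there is a unique level set solution $\phi$ with $\phi(\cdot,0)=\phi_0$. If the data are prepared for $\phi_0$, then*
$$u_\varepsilon\to\pm1\quad\text{uniformly on compact subsets of }\{X\in\mathcal Q:\ t>0,\ \pm\phi>0\}.$$
*On each such compact set the error is $O(e^{-\gamma/\varepsilon})$ for some $\gamma>0$.*

As in the case without boundary, the set $\{\phi=0\}$ may have positive measure, and the theorem says nothing there. This can happen for the datum $\phi_0-\ell$ only for countably many $\ell$.

### 4.1. Pointwise estimates

Put
$$\mathcal LU=\varepsilon^2(U_t-\Delta U)+f(U),\qquad\mathcal BU=\varepsilon(\alpha U_t+\partial_{\mathbf n}U)+g(U).$$
A *cylinder* is a set $Q=(\overline B_R(x_0)\cap\overline\Omega)\times[t_1,t_2]\subset\mathcal Q$. Its parabolic boundary $\partial_pQ$ consists of the points with $t=t_1$ or $|x-x_0|=R$.

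Suppose that $U<u_\varepsilon$ on $\partial_pQ$ and that $U$ touches $u_\varepsilon$ in $Q$. At a first touching point, $\mathcal LU\ge0$ if the point is in $\Omega$, and $\mathcal BU\ge0$ if it is on $\Gamma$.

**Lemma 4.2.** *There are $C,\gamma>0$ such that the following holds for small $\varepsilon$. If $u_\varepsilon\ge1-\delta_0$ on $(\overline B_\ell(x_0)\cap\overline\Omega)\times[t_0-\ell,t_0]$, then $1-u_\varepsilon(x_0,t_0)\le Ce^{-\gamma\ell/\varepsilon}$.*

**Proof.** The function $w=1-u_\varepsilon$ satisfies
$$\varepsilon^2(w_t-\Delta w)+k_2^2w\le0\ \text{ in }\Omega,\qquad\varepsilon(\alpha w_t+\partial_{\mathbf n}w)-k_1w\le0\ \text{ on }\Gamma.$$
By (2.2), for small $\gamma$ the function
$$\Pi(d/\varepsilon)\Big[e^{-\gamma(t-t_0+\ell)/\varepsilon}+e^{\gamma(\sqrt{\varepsilon^2+|x-x_0|^2}-\ell)/\varepsilon}\Big]$$
satisfies the opposite strict inequalities. It exceeds $1$ on the parabolic boundary, so it lies above $w$. ∎

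**Proposition 4.3.** *Let $r$ be smooth on a cylinder $Q$, with $|\nabla r|=1$ near $\{r=0\}$ and $r_t-\Delta r<0$ on $\{r=0\}$. Assume that one of the following holds on all of $\{r=0\}\cap\Gamma$:*

*(I) $\ \alpha r_t+\partial_{\mathbf n}r<-\kappa$;*

*(II) $\ \nabla_\Gamma r\ne0$ and $\partial_{\mathbf n}r<|\nabla_\Gamma r|\,b(\alpha r_t/|\nabla_\Gamma r|)$.*

*Assume also that $u_\varepsilon\ge1-o(\varepsilon)$ uniformly in a neighborhood of $\partial_pQ\cap\{r\ge0\}$. The neighborhood is relative to $\partial_pQ$ in case (I), and to $Q$ in case (II). Then, on each compact subset of $Q\cap\{r>0\}$, we have $u_\varepsilon\ge1-\delta_0$ for small $\varepsilon$.*

**Proof.** Choose $r_0,\gamma_1>0$ such that the conditions on $r$ hold with margin $\gamma_1$ where $|r|\le r_0$. We use barriers of Fife–McLeod type [12],
$$U=q(z/\varepsilon)-p,\qquad p=\mu\varepsilon+\delta\omega,\qquad\omega=e^{-kd/\varepsilon}.$$
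By (2.1), with $\gamma_2=(k_2^2-k^2)/2$ and $\varepsilon$ small,
$$\mathcal LU\le q'\big[\varepsilon(z_t-\Delta z)+C\big|1-|\nabla z|^2\big|+Cp\big]-\gamma_2p.\tag{4.1}$$
Below we shall have $r\le z\le r+\frac12(\varepsilon+|r|)$ and $p\le\delta_0/2$. Hence $U<u_\varepsilon$ on $\partial_pQ$ for small $\varepsilon$. Where $|r|\ge r_0$, all terms containing $q'$ are exponentially small and are absorbed by $\mu\varepsilon$. It suffices to show that $U$ never touches $u_\varepsilon$.

**Step 1** (Case (I)). Take $z=r$ and $\delta=M\mu\varepsilon$. For small $\mu$, (4.1) gives $\mathcal LU<0$. By (H2), (2.1) and (2.2),
$$\mathcal BU\le q'\,(\alpha r_t+\partial_{\mathbf n}r+\kappa+Cp)-k_1\mu\varepsilon<0 .$$
So no touching occurs.

**Step 2** (Case (II), interior points). Now $\delta$ is small but independent of $\varepsilon$, and we compensate by bending the front. Put
$$\hat d=d-r\,\nabla d\cdot\nabla r,\qquad j(s)=\log(1+e^{-ks}),\qquad z=r+\varepsilon a\,j(\hat d/\varepsilon),\qquad a=M_3\delta .$$
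Then $0\le z-r\le Ca(\varepsilon+|r|)$. Where $|r|\le r_0$, we have $|\hat d-d|\le|r|$ and $\nabla\hat d\cdot\nabla r=O(|r|)$. Since $k<\lambda$, it follows for small $a$ that
$$\big|1-|\nabla z|^2\big|\le Ca|r|+Ca^2j'^2,\qquad|r|q'\le C\varepsilon,\qquad j'^2q'\le C\omega.$$
Thus (4.1) becomes
$$\mathcal LU\le q'\big[(-\gamma_1+Ca+C\mu)\varepsilon-aj''|\nabla\hat d|^2+C\delta\omega\big]+Ca\varepsilon+Ca^2\omega-\gamma_2p ,$$
with $C$ independent of $\mu$, $M_3$ and $\delta$. We fix $\mu$ small, then $M_3$ as below, and then $\delta$ small. This leaves
$$\mathcal LU\le\delta q'\big[C\omega-M_3j''|\nabla\hat d|^2\big]-\tfrac12\gamma_2(\mu\varepsilon+\delta\omega).$$
The right side is negative if $Cq'\le\gamma_2/2$. For small $\varepsilon$, it is also negative away from $\Gamma$. At the remaining points $|r|\le C\varepsilon$ and $d$ is small. There $j''\ge\omega/C$, and $|\nabla\hat d|\ge1/C$ because $\nabla_\Gamma r\neq0$. So $\mathcal LU<0$ everywhere, if $M_3$ is large.

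**Step 3** (Case (II), wall points). Suppose that, along a sequence $\varepsilon\to0$, a first touching occurs at $X_\varepsilon=(x_\varepsilon,t_\varepsilon)$ with $x_\varepsilon\in\Gamma$. Then $-1\le U(X_\varepsilon)=u_\varepsilon(X_\varepsilon)\le1-\delta$. The first inequality gives $r(X_\varepsilon)\ge-C\varepsilon$. The second then keeps $X_\varepsilon$ away from $\partial_pQ$.

For $t\le t_\varepsilon$ we have $u_\varepsilon\ge U\ge1-\delta_0$ wherever $r\ge C\varepsilon$. By Lemma 4.2,
$$1-u_\varepsilon\le Ce^{-\gamma_3r/\varepsilon}\quad\text{near }X_\varepsilon,\text{ for }t\le t_\varepsilon.\tag{4.2}$$
In particular, $r(X_\varepsilon)=O(\varepsilon)$. Pass to a subsequence along which $X_\varepsilon$ converges. At the limit point, write
$$\sin\theta=|\nabla_\Gamma r|,\qquad\cos\theta=\partial_{\mathbf n}r,\qquad c=\alpha r_t/\sin\theta.$$
By (II), $\cot\theta<b(c)$.

Take boundary normal coordinates $\varepsilon\xi$ centered at $x_\varepsilon$, with $\xi_N=d/\varepsilon$ and the first axis along $\nabla_\Gamma r$. Put $s=(t-t_\varepsilon)/\varepsilon\le0$. The rescaled solutions satisfy
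$$\varepsilon\partial_sv_\varepsilon-\Delta_\varepsilon v_\varepsilon+f(v_\varepsilon)=0,\qquad\alpha\partial_sv_\varepsilon-\partial_Nv_\varepsilon+g(v_\varepsilon)=0\ \text{ on }\xi_N=0,$$
where the coefficients of $\Delta_\varepsilon$ tend locally uniformly to those of $\Delta$. Let $\underline v$ be their lower half-relaxed limit. Put $\eta=(\xi_1+cs/\alpha,\xi_N)$ and $\xi''=(\xi_2,\dots,\xi_{N-1})$. Let $V(\eta)$ be the lower semicontinuous envelope of the infimum of $\underline v$ over $(\xi'',s)$ at fixed $\eta$.

We claim that $V$ is a supersolution of (2.3). Suppose that $V-\varphi$ has a strict local minimum at $\bar\eta$. For $\iota>0$, the function
$$\underline v-\varphi(\eta)+\iota\sqrt{1+|\xi''|^2+s^2}$$
attains its minimum over the set where $\eta$ is near $\bar\eta$. As $\iota\to0$, the minimizers satisfy $\eta\to\bar\eta$ and $\underline v\to V(\bar\eta)$. Make such a minimum strict, and use the equations for $v_\varepsilon$ at nearby minima. At $s=0$, the one-sided time derivative has the favorable sign. Letting $\varepsilon\to0$ gives one of the two required inequalities up to $O(\iota)$, which proves the claim.

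By (4.2), $V\to1$ uniformly as $\eta_1-\eta_2\cot\theta\to+\infty$. Lemma 5.1, applied with a profile as the subsolution, gives $V\equiv1$. This contradicts $V(0)\le1-\delta$. ∎

### 4.2. Proof of Theorem 4.1

We follow the geometric scheme of Barles and Souganidis [5]. Let $P$ be the set of points of $\mathcal Q$ having a relative neighborhood in which $u_\varepsilon\ge1-\delta_0$ for all small $\varepsilon$. By Lemma 4.2, $u_\varepsilon\to1$ exponentially fast on compact subsets of $P\cap\{t>0\}$. Put $B=\mathcal Q\setminus P$.

**Step 1** ($B$ is a $b^*$-subflow). Let $\varphi|_B$ have a local minimum, equal to $0$, at $X_0=(x_0,t_0)$ with $t_0>0$. We may assume that the minimum is strict. Suppose that the conclusion of Definition 3.1 fails.

Assume first that $\nabla\varphi(X_0)\ne0$. Let $r$ be the signed distance to $\{\varphi(\cdot,t)=0\}$, positive where $\varphi<0$. In a small cylinder $Q$ centered at $X_0$ we have $r_t-\Delta r<0$, and either (I) or (II) holds on $Q\cap\Gamma$. Moreover, $\partial_pQ\cap\{r\ge0\}\subset P$. Proposition 4.3 applies to $r+\iota$ for small $\iota>0$. It gives $X_0\in P$, a contradiction.

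If $\nabla\varphi(X_0)=0$ and $x_0\in\Gamma$, replace $\varphi$ by $\varphi+\iota d$. For small $\iota>0$ both inequalities still fail, and we are in the previous case.

If $\nabla\varphi(X_0)=0$ and $x_0\in\Omega$, then by (F1) we may assume that $D^2\varphi=0$ and $\varphi_t>0$ at $X_0$. For small $h$, the ball $|x-x_0|^2\le4Nh$ lies in $P$ at time $t_0-h$. Apply Proposition 4.3 on $[t_0-h,t_0+h/4]$ to
$$r=\sqrt{Nh-2N(t-t_0)}-|x-x_0|,$$
smoothed near $x_0$. Again we obtain $X_0\in P$.

**Step 2** (The initial condition). Let $\phi_0(x_0)>0$. Take $R$ small and $L$ large. The function $r=R-Lt-|x-x_0|$, smoothed near $x_0$, satisfies the hypotheses of Proposition 4.3(I) for $0\le t\le R/(2L)$. So $(x_0,0)\in P$. In other words, $B\cap\{t=0\}\subset\{\phi_0\le0\}$.

**Step 3** (Existence of $\phi$). For each $\ell$, choose data prepared for $\phi_0-\ell$. Let $B_\ell$ be the corresponding set, and let $A_\ell$ be the analogous set for $-u_\varepsilon$. Then $A_\ell$ is a $b$-subflow, $B_\ell$ is a $b^*$-subflow, and $A_\ell\cup B_\ell=\mathcal Q$. By Step 2 and Theorem 3.2, $A_{\ell'}\cap B_\ell=\emptyset$ for $\ell<\ell'$. Hence $A_\ell$ decreases and $B_\ell$ increases with $\ell$.

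By (3.4), a subflow that is initially empty stays empty. So $\phi(X)=\sup\{\ell:X\in A_\ell\}$ is finite. It equals $\phi_0$ at $t=0$, and
$$\{\phi\ge\ell\}=\bigcap_{\ell'<\ell}A_{\ell'},\qquad\{\phi\le\ell\}=\bigcap_{\ell'>\ell}B_{\ell'}.$$
Thus $\phi$ is continuous and is a level set solution. It is unique by Theorem 3.2.

**Step 4** (Convergence). For arbitrary data prepared for $\phi_0$, Steps 1 and 2 and Theorem 3.2 show that $B$ misses $\{\phi\ge\ell\}$ for every $\ell>0$. Therefore $\{\phi>0\}\subset P$. The statement on $\{\phi<0\}$ follows by considering $-u_\varepsilon$. ∎

### 4.3. A non-convergence result

We now show that the threshold $1$ in (1.4) cannot be raised. The borderline value $\kappa=1$ is not treated here.

**Proposition 4.4.** *Assume (H1) and $g(\pm1)=0$, and suppose that $|g(s_*)|>\sqrt{2F(s_*)}$ for some $s_*\in(-1,1)$. Then there are an annulus and a function $\phi_0$ for which the conclusion of Theorem 4.1 fails for every law $b$ as in Section 3.*

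**Proof.** By symmetry, assume that $g(s_*)<0$. Let $R=\alpha(N-1)$, $\Omega=\{R<|x|<4R\}$ and $\phi_0=2R-|x|$.

The set $\{|x|^2+2(N-1)t\ge9R^2\}$ is a subflow for every law. Indeed, its boundary moves by mean curvature and reaches the inner wall with speed $1/\alpha$. So every test function at the wall has $\nabla_\Gamma\varphi=0$ and $\alpha\varphi_t+\partial_{\mathbf n}\varphi\le0$. By Theorem 3.2, any level set solution is negative on $\overline\Omega$ for large $t$.

On the other hand, for small $\mu>0$ solve
$$\zeta'=-\sqrt{2F(\zeta)+2\mu(\zeta+2)},\qquad\zeta(0)=s_*,$$
until $\zeta$ is slightly below $-1$. On the corresponding shell, $U=\zeta((|x|-R)/\varepsilon)$ satisfies
$$\mathcal LU=-\mu+O(\varepsilon)<0,\qquad\mathcal BU=-\zeta'(0)+g(s_*)<0 .$$
Prepared data lie above $U$ for small $\varepsilon$. Hence $u_\varepsilon>s_*$ on $|x|=R$ for all times. ∎

## 5. Appendix

The first lemma is a Liouville theorem, proved by the sliding method [6].

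**Lemma 5.1.** *Let $b_1<b_2$. Let $V:\overline H\to[-1,1]$ be a supersolution of (2.3) with $V\to1$ uniformly as $\eta_1-b_1\eta_2\to+\infty$. Let $w\le1$ be a bounded smooth subsolution with $w\to-1$ uniformly as $\eta_1-b_2\eta_2\to-\infty$. Then $V\ge w_a:=w(\eta_1+a,\eta_2)$ for all $a\in\mathbb R$.*

**Proof.** For large $R$, every point outside the compact triangle
$$T_a=\{\eta\in\overline H:\ \eta_1-b_1\eta_2\le R,\ \ \eta_1+a-b_2\eta_2\ge-R\}$$
satisfies $V\ge1-\delta_0$ or $w_a\le-1+\delta_0$.

We claim that $V\ge w_a$ on $T_a$ implies $V\ge w_a$ everywhere. By (2.2), for small $\gamma$ the function $\Phi=\Pi(\eta_2)\exp(\gamma\sqrt{1+|\eta|^2})$ satisfies
$$-\Delta\Phi+k_2^2\Phi>0\ \text{ in }\overline H,\qquad c\,\partial_1\Phi-\partial_2\Phi-k_1\Phi>0\ \text{ on }\partial H.$$
If the claim failed, $w_a-\mu\Phi$ would touch $V$ from below for some $\mu>0$, at a point outside $T_a$. There $V$ and $w_a$ lie within $\delta_0$ of the same well. Both supersolution inequalities would then fail, which proves the claim.

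The triangle is empty for $a<-2R$. Suppose that $a_*=\inf\{a:V\ge w_a\text{ fails}\}$ is finite. Then $V\ge w_{a_*}$. The two functions are not identical, since they tend to different wells between the two lines. By the strong maximum principle and Hopf's lemma, whose barrier proofs apply to viscosity supersolutions, $V>w_{a_*}$ on $\overline H$. By compactness and the claim, $V\ge w_a$ for $a$ slightly larger than $a_*$. This is a contradiction. ∎

The second lemma adapts the critical slope argument of Lions and Souganidis [22].

**Lemma 5.2.** *Let $A$ be a subflow, and let $X_0\in A$ lie on $\Gamma$ at a positive time. Let $\varphi$ be smooth, with $\varphi(X_0)=0$ and $\varphi\ge-Cd$ on $A$ near $X_0$. Put $\hat\varphi=\varphi+|X-X_0|^4$, and define the critical slope*
$$m_*=\inf\{m:\ \hat\varphi+md\ge0\text{ on }A\text{ near }X_0\}.$$

*(i) Suppose that $\mathcal E[\varphi](X_0)>0$, and that $\varphi\ge0$ on $A\cap\{d=d_j\}$ in a fixed neighborhood of $X_0$, for a sequence $d_j\downarrow0$. Then $\hat\varphi\ge0$ on $A$ near $X_0$, and $\varphi$ satisfies the wall inequality at $X_0$.*

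*(ii) Suppose that $\nabla\varphi=O(|X-X_0|^3)$, and that $m_*$ is finite and nonzero. Then $\varphi_t\le m_*\Delta d$ at $X_0$.*

**Proof.** (i) Take a small closed ball of radius $R$ about $X_0$ on which $\mathcal E[\hat\varphi]>0$. Take $j$ with $Cd_j<R^4$. A negative minimum of $\hat\varphi$ on the part of $A\cap\{d\le d_j\}$ in this ball would be a local minimum on $A$ with $d>0$. This is impossible. So $\hat\varphi$ is a test function at $X_0$, and the wall inequality follows.

(ii) Fix $0<\delta<|m_*|/10$, and a closed ball about $X_0$ in which $\hat\varphi+(m_*+\delta)d\ge0$ on $A$. For small $\ell$, consider
$$\psi=\hat\varphi+(m_*-\delta)d+2\delta d^2/\ell$$
on the part of $A\cap\{d\le\ell\}$ in this ball. It is nonnegative for $d=0$ and for $d=\ell$. It takes negative values, by the definition of $m_*$. Wherever $\psi<0$, we have $|X-X_0|^4\le C\ell$. So the minimum of $\psi$ is a local minimum on $A$ with $d>0$.

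At this minimum, for some $m_\ell$ with $|m_\ell-m_*|\le3\delta$,
$$\nabla\psi=m_\ell\nabla d+O(\ell^{3/4}),\qquad D^2\psi=m_\ell D^2d+\frac{4\delta}\ell\,\nabla d\otimes\nabla d+o(1).$$
The projection of $\nabla d$ on $(\nabla\psi)^\perp$ is $O(\ell^{3/4})$. Hence the middle term contributes $O(\ell^{1/2})$ to $\mathcal E[\psi]$, and $\varphi_t-m_\ell\Delta d\le o(1)$. Let $\ell\to0$, and then $\delta\to0$. ∎

## References

1. H. Abels, M. Moser, Convergence of the Allen–Cahn equation with a nonlinear Robin boundary condition to mean curvature flow with contact angle close to 90°, arXiv:2105.08434.
2. G. Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications, J. Differential Equations 154 (1999).
3. G. Barles, F. Da Lio, A geometrical approach to front propagation problems in bounded domains with Neumann-type boundary conditions, Interfaces Free Bound. 5 (2003).
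4. G. Barles, C. Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, SIAM J. Numer. Anal. 32 (1995).
5. G. Barles, P. E. Souganidis, A new approach to front propagation problems: theory and applications, Arch. Rational Mech. Anal. 141 (1998).
6. H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).
7. L. Caffarelli, A Harnack inequality approach to the regularity of free boundaries I, Rev. Mat. Iberoamericana 3 (1987).
8. O. Chodosh, K. Choi, C. Mantoulidis, F. Schulze, Mean curvature flow with generic initial data, Invent. Math. 237 (2024).
9. E. N. Dancer, Stable and finite Morse index solutions on $\mathbb R^n$ or on bounded domains with small diffusion, Trans. Amer. Math. Soc. 357 (2005).
10. J. Escher, Quasilinear parabolic systems with dynamical boundary conditions, Comm. Partial Differential Equations 18 (1993).
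11. L. C. Evans, H. M. Soner, P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992).
12. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977).
13. C. G. Gal, On a class of degenerate parabolic equations with dynamic boundary conditions, J. Differential Equations 253 (2012).
14. N. Ghoussoub, C. Gui, On a conjecture of De Giorgi and some related problems, Math. Ann. 311 (1998).
15. Y. Giga, N. Hamamuki, On a dynamic boundary condition for singular degenerate parabolic equations in a half space, NoDEA 25 (2018).
16. Y. Giga, F. Onoue, K. Takasao, A varifold formulation of mean curvature flow with Dirichlet or dynamic boundary conditions, arXiv:1810.09107.
17. C. Gui, Hamiltonian identities for elliptic partial differential equations, J. Funct. Anal. 254 (2008).
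18. S. Hensel, T. Laux, BV solutions for mean curvature flow with constant contact angle: Allen–Cahn approximation and weak-strong uniqueness, arXiv:2112.11150.
19. S. Hensel, M. Moser, Convergence rates for the Allen–Cahn equation with boundary contact energy: the non-perturbative regime, arXiv:2112.11173.
20. H. Ishii, M.-H. Sato, Nonlinear oblique derivative problems for singular degenerate parabolic equations on a general domain, Nonlinear Anal. 57 (2004).
21. M. Katsoulakis, G. Kossioris, F. Reitich, Generalized motion by mean curvature with Neumann conditions and the Allen–Cahn model for phase transitions, J. Geom. Anal. 5 (1995).
22. P.-L. Lions, P. E. Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, Rend. Lincei Mat. Appl. 28 (2017).
23. K. Marshall-Stevens, M. Takada, Y. Tonegawa, M. Workman, Gradient flow of phase transitions with fixed contact angle, arXiv:2411.17979.
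24. L. Modica, Gradient theory of phase transitions with boundary contact energy, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987).
25. N. C. Owen, P. Sternberg, Gradient flow and front propagation with boundary contact energy, Proc. Roy. Soc. London A 437 (1992).
26. T. Qian, X.-P. Wang, P. Sheng, A variational approach to moving contact line hydrodynamics, J. Fluid Mech. 564 (2006).
27. A. Rodríguez-Bernal, A. Tajdine, Nonlinear balance for reaction-diffusion equations under nonlinear boundary conditions: dissipativity and blow-up, J. Differential Equations 169 (2001).
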